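\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\hm}{\hat{m}}
\newcommand{\hx}{\hat{x}}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
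\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Collective expansion in every homotopy class]{Collectively expanding maps with prescribed Lyapunov exponents in every homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-invertible smooth self-covering of a closed manifold of dimension at least two is homotopic to a stably ergodic, non-uniformly expanding conservative map. The Lyapunov exponents of this map can be any distinct positive numbers whose sum is at most the logarithm of the degree. The maps are collectively expanding in the sense of Andersson. We also characterize collective expansion, and show that in some homotopy classes it forces the exponents to be distinct.
\end{abstract}

\maketitle

\section{Introduction}

A conservative map of degree at least two expands volume, so the sum of its Lyapunov exponents is positive. We ask whether all the exponents can be made positive by a deformation of the map, whether the result can be stably ergodic, and which values the exponents can then take. We show that, for distinct positive exponents, the only restriction imposed by topology is an upper bound on their sum.

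Let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$, with normalized volume $m$. By an \emph{endomorphism} we mean a $C^1$ self-covering of $M$ which is a local diffeomorphism of degree $J\geq 2$. It is \emph{conservative} if it preserves $m$, and in that case its Lyapunov exponents are written $\lambda_1\leq\dots\leq\lambda_d$. Following Andersson \cite{And26}, a conservative endomorphism $g$ is \emph{collectively expanding} if there is $n\geq1$ such that
\begin{equation}\label{eq:CE}
\sum_{y\in g^{-n}(x)}\frac{\log\m(Dg^n(y))}{|\det Dg^n(y)|}>0
\qquad\text{for all }x\in M,
\end{equation}
where $\m(B)=\|B^{-1}\|^{-1}$. This condition is $C^1$ open among conservative maps. The main theorem of \cite{And26} says that, for $C^{1+}$ maps, it implies non-uniform expansion almost everywhere and stable ergodicity.

Examples are given in \cite{And26} for the homotopy classes of $\T^2$ which satisfy an inequality between the singular values and the invariant factors of the linear part, and for one class of $\T^3$. Two questions are left open there. Does every homotopy class contain a collectively expanding map? Can the exponents of such a map be made arbitrarily close to one another? Our main result answers both, on every manifold.

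\begin{theorem}\label{thm:main}
Let $f:M\to M$ be a $C^\infty$ conservative endomorphism, and let $0<\gamma_1<\dots<\gamma_d$ satisfy
\[
\gamma_1+\dots+\gamma_d=\int\log|\det Df|\,dm .
\]
Then there is a $C^\infty$ volume-preserving diffeomorphism $h$, isotopic and arbitrarily $C^0$ close to the identity, such that $g=f\circ h$ is collectively expanding and $\lambda_i(x,g)=\gamma_i$ for every $i$ and almost every $x$. If $M$, its metric and $f$ are real analytic, then $h$ can be chosen real analytic.
\end{theorem}

Thus collective expansion is $C^0$ dense among smooth conservative endomorphisms. It is not $C^1$ dense, since a uniformly contracted direction persists under perturbation. Letting the Jacobian vary, we obtain the following.

\begin{corollary}\label{cor:classes}
Let $f_0:M\to M$ be an endomorphism of degree $J$, and suppose that
\[
0<\gamma_1<\dots<\gamma_d,\qquad \gamma_1+\dots+\gamma_d\leq\log J .
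\]
Then $f_0$ is homotopic to a $C^\infty$ collectively expanding map $g$ with Lyapunov exponents $\gamma_1,\dots,\gamma_d$. If $M=\T^d$ and $\sum\gamma_i=\log J$, then $g$ can be chosen real analytic with constant Jacobian.
\end{corollary}

\begin{remark}
The $\gamma_i$ may all be taken as close to $\frac1d\log J$ as we wish. This turns the squeezing theorem \cite[Theorem 1.1]{And26}, which concerns integrated exponents on tori, into an almost everywhere statement about stably ergodic maps. The corollary also applies to manifolds which carry no expanding map, such as $S^1\times S^2$.
\end{remark}

The proof uses a converse to Andersson's theorem. Recall that $g$ is \emph{topologically exact} if every nonempty open set is mapped onto $M$ by some iterate.

\begin{theorem}\label{thm:char}
For a $C^{1+}$ conservative endomorphism $g$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
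\item $g$ is collectively expanding;
\item $g$ is topologically exact and $\lambda_1>0$ almost everywhere;
\item $\bigcup_n g^{-n}(x)$ is dense for every $x$, and $\lambda_1>0$ on a set of positive measure.
\end{enumerate}
When they hold, $g$ is exponentially mixing for H\"older observables.
\end{theorem}

Every collectively expanding $C^{1+}$ map has $\lambda_1>0$ and $\sum\lambda_i\leq\log J$. So the only condition in Corollary~\ref{cor:classes} which is not plainly necessary is that the exponents be distinct. It cannot be dropped.

\begin{theorem}\label{thm:2D}
Let $A$ be a $2\times2$ integer matrix with $|\det A|\geq2$ and with an eigenvalue of modulus less than one. Then the set of Lyapunov spectra of the $C^\infty$ collectively expanding maps of $\T^2$ homotopic to $A$ is exactly
\[
\{(\gamma_1,\gamma_2):\ 0<\gamma_1<\gamma_2,\ \ \gamma_1+\gamma_2\leq\log|\det A|\}.
\]
\end{theorem}

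We do not determine which repeated exponents occur in other classes, and we do not treat spectra with $\lambda_1\leq0$. Unlike the examples of \cite{And26}, ours are not explicit.

\medskip

The flexibility program for Lyapunov exponents was set out by Bochi, Katok and Rodriguez Hertz \cite{BKRH22}, who deform Anosov diffeomorphisms with a simple dominated splitting. From them we take the idea of reaching exact values by a topological argument in a family of maps. Andersson, Carrasco and Saghin \cite{ACS25} asked whether every pair with $0<\gamma_1+\gamma_2\leq\log|\det A|$ is the spectrum of an ergodic conservative map in the class of $A$ on $\T^2$. Corollary~\ref{cor:classes} answers this when $0<\gamma_1<\gamma_2$. The examples of \cite{ACS25}, and their extensions in \cite{Jan23,RV23}, have exponents of opposite signs. The device of averaging over preimages the growth of an arbitrary direction, which we use in Section~\ref{sec:exponents}, comes from \cite{ACS25}.

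The standard tool for non-uniform expansion is the notion of hyperbolic times \cite{ABV00}, and Lemma~\ref{lem:branches} below is a form of it. Spectral gaps for maps whose inverse branches contract on average have been proved in several settings; see \cite{CV13,Klo17}. Tsujii \cite{Tsu23} proved quasi-compactness on Sobolev spaces for virtually expanding maps, and by \cite{And26} that class contains the smooth collectively expanding maps.

Our construction starts, as in \cite{And26}, from sawtooth shears. These give the derivative a prescribed value outside thin layers, in which it is very large. The difficulty is that \eqref{eq:CE} must hold at every point, including those whose preimages all lie in the layers. We show that, in general position, only boundedly many preimages of high order have the layers in their near past. This recalls the complexity bounds for generic piecewise expanding maps \cite{Cow02}, but here the orbits which cross the layers must be followed too. A comparison of measures then shows that every point has contracting pasts with positive probability, and this turns out to imply \eqref{eq:CE}.

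\section{Transvection fields and sawtooth twists}\label{sec:twists}

This section provides a substitute, on any manifold, for the toral shears of \cite{And26}. A \emph{field} is a continuous section of $\operatorname{End}(TM)$. A \emph{volume chart} is a chart in which $m$ is Lebesgue measure; every point lies in one. Tangent spaces at nearby points are compared by parallel transport.

\subsection{Transvection fields}

Fix a smooth function $\beta\geq0$, not identically zero, with support in $[1/3,2/3]$. In a volume chart take a point $o$, a positive definite matrix $Q$, and a matrix $X$ such that $QX$ is skew-symmetric. Put
\[
u(x)=\langle Q(x-o),x-o\rangle,
\]
and assume that the ellipsoid $\{u\leq1\}$ lies in the chart. Then $X$ is trace-free and the linear flow $x\mapsto o+e^{sX}(x-o)$ preserves $u$. The associated \emph{transvection field} is
\[
N(x)v=\beta(u(x))\,du_x(v)\,X(x-o),
\]
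extended by zero outside the ellipsoid. It satisfies $N^2=0$.

Let $K\subset\R^P$ be compact. A family of fields $(L_t)_{t\in K}$ is \emph{admissible} if it is a finite product of families $\exp Y_t$, where $Y_t$ is a trace-free field depending continuously on $t$.

\begin{lemma}\label{lem:product}
Every admissible family can be approximated, uniformly on $K\times M$, by products
\[
(I+\tau_1(t)N_1)\cdots(I+\tau_\ell(t)N_\ell),
\]
where the $N_i$ are transvection fields and the $\tau_i:\R^P\to\R$ are smooth.
\end{lemma}

\begin{proof}
We first show that transvection fields span a dense subspace of the trace-free fields. The matrices $X$ allowed above span a nonzero conjugation-invariant subspace of $\mathfrak{sl}(d,\R)$, hence all of it. So it suffices to approximate $\varphi X$, where $X$ is such a matrix and $\varphi$ is continuous with compact support in a volume chart.

The transvection field with data $(o,Q/s^2,X)$ is $N_{o,s}(x)=k((x-o)/s)$, where
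\[
k(z)=2\beta(\langle Qz,z\rangle)\,Xzz^TQ .
\]
The integral of $\beta(\langle Qz,z\rangle)zz^T$ is a positive multiple of $Q^{-1}$, so $\int k=aX$ with $a>0$. Therefore $a^{-1}s^{-d}\int\varphi(o)N_{o,s}\,do$ tends uniformly to $\varphi X$ as $s\to0$. Riemann sums for this integral give the claim.

Using a partition of unity in $t$, we can now approximate $Y_t$ by a sum $\sum\tau_i(t)N_i$. The exponential of this sum is the uniform limit of $\bigl(\prod_i(I+\tau_i(t)N_i/n)\bigr)^n$.
\end{proof}

\subsection{Sawtooth twists}

Let $0<\delta<1/4$, and let $s_0$ be the $\delta$-periodic function equal to the identity on $[0,\delta)$. For $0<c<\delta/4$, multiply $s_0$ by a cutoff to get a smooth function $s_c$ with $|s_c|\leq\delta$ and $|s_c'|\leq C/c$, which equals $s_0$ at distance at least $c$ from $\delta\Z$. Given a transvection field as above and $\tau\in\R$, define for $c\geq 0$
\[
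T_c(x)=o+e^{\theta(u(x))X}(x-o),\qquad \theta=\tau\beta s_c ,
\]
and let $T_c$ be the identity outside the ellipsoid. Set
\[
Z=\delta\Z\cap[1/4,3/4],\qquad \varrho=\min\{1/8,\dist(u,Z)\},
\]
with $\varrho=1/8$ outside the ellipsoid. The function $\varrho$ is Lipschitz, and $S=\{\varrho=0\}$ is a finite union of smooth hypersurfaces. The map $T_0$ is smooth outside $S$.

\begin{lemma}\label{lem:twist}
Let $c>0$. The following hold uniformly for $\tau$ in a bounded set.
\begin{enumerate}
\item $T_c$ is the time-one map of a smooth divergence-free vector field. It preserves $\varrho$ and moves points by $O(\delta)$.
\item On $\{\varrho>c\}$ we have $T_c=T_0$ and $DT_c=I+\tau N+O(\delta)$.
\item $\|DT_c^{\pm1}\|\leq C/c$, and $m(\varrho\leq s)\leq Cs$ for all $s>0$.
\end{enumerate}
The constants in $O(\delta)$ are independent of $\delta$ and $c$, and $C$ is independent of $c$.
\end{lemma}

\begin{proof}
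The vector field is $\theta(u)X(x-o)$. The inverse of $T_c$ is obtained by changing the sign of $\tau$. We have $|\theta|=O(\delta)$ and
\[
DT_c(x)v=e^{\theta X}\bigl(v+\theta'(u)\,du_x(v)\,X(x-o)\bigr).
\]
Finally, $\theta'=\tau\beta+O(\delta)$ where $\varrho>c$, and $|\theta'|\leq C/c$ everywhere.
\end{proof}

\section{Characterizing collective expansion}\label{sec:char}

In this section $g$ is a $C^{1+}$ conservative endomorphism.

\subsection{The backward Markov chain}

The weights $p(y)=|\det Dg(y)|^{-1}$ add up to one on each fiber of $g$. In particular $\max p<1$. They define a Markov chain whose transition operator is
\[
\cL\varphi(x)=\sum_{g(y)=x}p(y)\varphi(y).
\]
A path of the chain is a \emph{past} $\hx=(x_0,x_1,\dots)$, with $g(x_{n+1})=x_n$. Let $\bL_g$ be the space of pasts, and let $\bP_x$ and $\E_x$ refer to the chain started at $x$. The measure $\hm=\int\bP_x\,dm$ is shift-invariant. Write
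\[
W_n(\hx)=Dg^n(x_n)^{-1},\qquad a_n(x)=\E_x\log\|W_n\| .
\]
Condition \eqref{eq:CE} says that $a_n<0$ everywhere. Define
\[
H(g)=\Bigl\{x:\ \bP_x\bigl(\limsup\tfrac1n\log\|W_n\|<0\bigr)>0\Bigr\}.
\]
Then $g(H(g))\subset H(g)$, and $H(g^n)=H(g)$ for every $n\geq1$.

The next lemma is a version of the semi-uniform subadditive ergodic theorem \cite{SS00}.

\begin{lemma}\label{lem:criterion}
If $H(g)=M$, then $g$ is collectively expanding.
\end{lemma}

\begin{proof}
Suppose instead that for each $n$ there is $z_n$ with $a_n(z_n)\geq0$. Let $\nu$ be a limit point of $\frac1n\sum_{i<n}(\cL^*)^i\delta_{z_n}$. It is stationary. Cutting $[0,n)$ into blocks of length $k$ in the $k$ possible ways gives
\[
k\,a_n\leq\sum_{i<n}\cL^ia_k+O_k(1).
\]
Hence $\int a_k\,d\nu\geq0$ for all $k$. By Kingman's theorem, $\chi=\lim\frac1n\log\|W_n\|$ exists almost everywhere for $\hat\nu=\int\bP_x\,d\nu$. It is bounded and shift-invariant, and $\int\chi\,d\hat\nu\geq0$.

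Put $\chi_0(x)=\E_x\chi$. Then $\chi_0(x_n)$ is the conditional expectation of $\chi$ given $x_0,\dots,x_n$, so it tends to $\chi$ in $L^2(\hat\nu)$. By invariance, $\|\chi_0(x_n)-\chi\|_2$ does not depend on $n$. Thus $\chi=\chi_0(x_0)$ almost surely. It follows that $\bP_x(\chi\geq0)=1$ for some $x$, and this point is not in $H(g)$.
\end{proof}

\subsection{Contracting inverse branches}

For $\sigma>0$ and $r$ less than the injectivity radius, let
\[
\phi_r(y)=\sup_{z\in B(y,r)}\log\|Dg(z)^{-1}\|,
\]
\[
\Gamma_{r,\sigma}=\Bigl\{\hx:\ \sum_{i=1}^j\phi_r(x_i)\leq-\sigma j\ \text{ for all }j\geq1\Bigr\}.
\]
A past $\hx$ determines inverse branches $w_n$ of $g^n$ on $B(x_0,r)$, with $w_n(x_0)=x_n$. Through them we identify the pasts of any $z\in B(x_0,r)$ with those of $x_0$.

\begin{lemma}\label{lem:branches}
\begin{enumerate}
\item If $\sum_{i=1}^j\phi_r(x_i)\leq-\sigma j$ for $1\leq j\leq n$, then $\|Dw_n\|\leq e^{-\sigma n}$ on $B(x_0,r)$.
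\item For $z\in B(x,r)$, the measures $\bP_z$ and $\bP_x$ are equivalent on the set of pasts of $x$ which lie in $\Gamma_{r,\sigma}$.
\item If $\bP_x(\Gamma_{r,\sigma})>0$, then $B(x,r)\subset H(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $w_i(B(x_0,r))\subset B(x_i,r)$ for $i<j$. Along a geodesic radius of $B(x_0,r)$, we have $\|Dw_j\|\leq e^{-\sigma j}$ for as long as the image stays in $B(x_j,r)$. So the image never leaves that ball, and (1) follows by induction.

Since $\log p$ is H\"older, (1) implies that a cylinder of pasts of $x$ which meets $\Gamma_{r,\sigma}$ has comparable probabilities under $\bP_z$ and $\bP_x$, with a constant independent of its length. The same is then true of compact subsets of $\Gamma_{r,\sigma}$, and by regularity of Borel subsets. This proves (2), and (3) follows from (1) and (2).
\end{proof}

\begin{lemma}\label{lem:pliss}
If $\lambda_1>0$ on a set of positive measure then, after replacing $g$ by an iterate, $\hm(\Gamma_{r,\sigma})>0$ for some $r,\sigma>0$.
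\end{lemma}

\begin{proof}
Let $I=\{\lambda_1>0\}$. Then $\frac1n\int_I\log\|(Dg^n)^{-1}\|\,dm\to-\int_I\lambda_1\,dm<0$. After passing to an iterate we thus have $\int_I(\phi_r+\sigma)\,dm<0$ for small $r$ and $\sigma$. The set $\hat I=\{x_0\in I\}$ is shift-invariant. By the maximal ergodic theorem, $\phi_r(x_1)+\sigma$ has nonnegative integral over $\hat I\setminus\Gamma_{r,\sigma}$. Hence $\hm(\hat I\cap\Gamma_{r,\sigma})>0$.
\end{proof}

\subsection{The spectral gap}

\begin{proposition}\label{prop:gap}
If $g$ is collectively expanding, there are $\alpha>0$, $C>0$ and $\vartheta<1$ such that
\[
\Bigl\|\cL^n\varphi-\int\varphi\,dm\Bigr\|_\infty\leq C\vartheta^n\|\varphi\|_{C^\alpha}.
\]
In particular $g$ is exponentially mixing, and $m$ is the only stationary probability measure.
\end{proposition}

\begin{proof}
Take $n$ with $a_n<0$. For small $\alpha>0$ we have $\max_x\E_x\|W_n\|^\alpha<1$. So there is $\vartheta<1$ such that, when $x$ and $x'$ are close and their preimages are paired by inverse branches,
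\begin{equation}\label{eq:pairs}
\E_x\,d(x_n,x_n')^\alpha\leq\vartheta\,d(x,x')^\alpha .
\end{equation}
We may assume that $p$ is $\alpha$-H\"older. The H\"older seminorm then satisfies $|\cL^n\varphi|_\alpha\leq\vartheta|\varphi|_\alpha+C\|\varphi\|_\infty$. Since $\cL$ does not increase the supremum norm, the theorem of Ionescu-Tulcea and Marinescu \cite{ITM50} applies. It says that $\cL$ on $C^\alpha$ is the direct sum of a finite-dimensional diagonalizable part with eigenvalues of modulus one and a part with spectral radius less than one.

Let $\cL\varphi=\zeta\varphi$ with $|\zeta|=1$. Then $\int|\cL\varphi|^2dm=\int\cL|\varphi|^2dm$, so $\varphi$ is constant on the fibers of $g$. Thus $\varphi=\zeta\,\varphi\circ g$, and $|\varphi(x)-\varphi(x')|$ does not change when $x,x'$ are replaced by paired preimages. By \eqref{eq:pairs}, two close points have paired preimages whose distance tends to zero. Hence $\varphi$ is locally constant, and therefore constant.
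\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Assume (i), with $a_n<0$. By Proposition~\ref{prop:gap}, $g$ is exponentially mixing, and so $\lambda_1\geq-\frac1n\int a_n\,dm>0$ almost everywhere. If $\varphi\geq0$ is smooth, nonzero and supported in an open set $U$, then $\cL^k\varphi>0$ for large $k$. This means that $g^k(U)=M$, and proves (ii). Clearly (ii) implies (iii).

Assume (iii). By Lemmas~\ref{lem:pliss} and~\ref{lem:branches}, $H(g)$ contains a ball. Every point has a preimage of some order in this ball, so $H(g)=M$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Constructing collectively expanding maps}\label{sec:construction}

We now show that any expanding cocycle obtained from $Df$ by an admissible field is, outside a small set, nearly the derivative of a collectively expanding map. Write $\Lambda(g)$ for the maximum of $\|Dg(y)^{\pm1}\|$ over $y\in M$ and both signs.

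\begin{proposition}\label{prop:realize}
Let $f$ be a $C^\infty$ conservative endomorphism, let $K\subset\R^P$ be compact, and let $(L_t)_{t\in K}$ be an admissible family with $\m(Df\,L_t)>1$ everywhere. For every $\epsilon>0$ there are maps $g_t=f\circ h_t$ and sets $\Delta_t\subset M$ such that, for all $t\in K$:
\begin{enumerate}[label=(\alph*)]
\item $h_t$ is $\epsilon$-close to the identity in $C^0$, and is the composition of a fixed number of time-one maps of smooth divergence-free vector fields depending smoothly on $t$;
\item $Dh_t$ is $\epsilon$-close to $L_t$ outside $\Delta_t$, and $m(\Delta_t)(1+\log\Lambda(g_t))<\epsilon$;
\item $g_t$ is collectively expanding.
\end{enumerate}
\end{proposition}

The proof takes up this section.

\subsection{Choice of constants}

Fix $\sigma>0$ with $\m(Df\,L_t)>e^{3\sigma}$, and let $\bar p=\max|\det Df|^{-1}<1$. If $h$ preserves volume, the weights of $f\circ h$ are also at most $\bar p$. Put $E=d+P+1$ and fix $k$ with
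\begin{equation}\label{eq:k}
E\bar p^{\,k}\leq\tfrac12,\qquad e^{-\sigma k}\leq\tfrac12 .
\end{equation}
Note that $J^k\geq\bar p^{-k}\geq2E$.

The \emph{tree} of $x$ under a map $g$ has a node of depth $j$ for each point of $g^{-j}(x)$, for $1\leq j\leq2k$. If $h$ is $C^0$ close to the identity, the trees of $x$ under $f\circ h$ and $f$ are close node by node, uniformly in $x$.

The points of $f$-period at most $2k$ form a compact set on which $f^k$ is injective. Choose an open neighborhood $U$ of this set such that $f^k$ is injective on a neighborhood of $\overline U$, and let $M'=M\setminus U$. For $x\in M'$, distinct nodes of the $f$-tree of $x$ are distinct points. By compactness they are at least $4\kappa$ apart, for some $\kappa>0$. Moreover, if $h$ is close enough to the identity and $g=f\circ h$, then
\begin{equation}\label{eq:onlyone}
\#\bigl(g^{-k}(x)\setminus M'\bigr)\leq1\qquad\text{for every }x\in M .
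\end{equation}

Choose finitely many divergence-free vector fields, with supports of diameter less than $\kappa/2$, which span every tangent space. Let $\Psi_w$ be the composition of their flows for times $w=(w_1,w_2,\dots)$. For any points $z_1,\dots,z_n$ at mutual distances at least $\kappa$, the map
\begin{equation}\label{eq:submersion}
w\longmapsto(\Psi_w(z_1),\dots,\Psi_w(z_n))
\end{equation}
is a submersion at $w=0$. By compactness it is a submersion on a neighborhood of $0$ which does not depend on the points.

\subsection{The family of maps}

Approximate $L_t$ as in Lemma~\ref{lem:product}. Let $T_i=T_{i,t,c}$ be the sawtooth twist associated with $N_i$ and $\tau_i(t)$. Denote its data by $o_i,X_i,\varrho_i,S_i$; these do not depend on $t$ or $c$. For $v=(v_1,\dots,v_\ell)$ set
\[
h=\Psi_{v_1}\circ T_1\circ\dots\circ\Psi_{v_\ell}\circ T_\ell,\qquad g=f\circ h .
\]
The \emph{intermediate points} of $y\in M$ are defined by
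\[
b_\ell=y,\qquad a_i=T_i(b_i),\qquad b_{i-1}=\Psi_{v_i}(a_i),
\]
so that $b_0=h(y)$. Put
\[
\varrho(y)=\min_i\varrho_i(a_i)=\min_i\varrho_i(b_i).
\]

By Lemma~\ref{lem:twist}, we can fix the approximation, then $\delta$ and a small open ball $V$ around $v=0$, so that the following hold for all $t\in K$, $v\in V$ and $0<c<\delta/4$.
\begin{itemize}
\item Statements (a) and \eqref{eq:onlyone} hold, and \eqref{eq:submersion} is a submersion at each $w=v_i$.
\item The intermediate points of a node of a $g$-tree lie within $\kappa$ of the corresponding node of the $f$-tree.
\item On $\{\varrho>c\}$, $Dh$ is $\epsilon$-close to $L_t$ and $\|Dg^{-1}\|\leq e^{-2\sigma}$.
\end{itemize}
There is then a constant $C_1$, independent of $t$, $v$ and $c$, such that
\begin{equation}\label{eq:layers}
\max(\varrho,c)\text{ is $C_1$-Lipschitz},\quad m(\varrho\leq s)\leq C_1s,\quad\Lambda(g)\leq C_1c^{-\ell}.
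\end{equation}
The first statement holds because the maps $y\mapsto b_i$ have derivatives bounded independently of $c$ on the open set $\{\varrho>c\}$. The second holds because these maps preserve volume. We take $C_1$ so large that $1/C_1$ is less than the injectivity radius.

With $\Delta_t=\{\varrho\leq c\}$, statement (b) holds for small $c$. It remains to choose $v$ and $c$ so that (c) holds.

\subsection{Bounding the number of preimages near the layers}

Call a point $y$ \emph{$r$-free} if $y\in M'$ and $\varrho(z)>r$ for all $z\in g^{-j}(y)$ and $1\leq j\leq k$.

\begin{lemma}\label{lem:GP}
For almost every $v\in V$ there is $0<r<\delta/4$ with the following property. For all $0<c<r$, $t\in K$ and $x\in M'$, at most $E$ points of $g^{-k}(x)$ fail to be $r$-free.
\end{lemma}

\begin{proof}
Suppose that no $r$ works for a given $v$. By \eqref{eq:onlyone}, there are sequences $c_j<r_j\to0$, $t_j\in K$ and $x^j\in M'$ such that the tree of $x^j$ has $E$ distinct nodes of depth $k$, each with a strict descendant at which $\varrho\leq r_j$.

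Take the union of the $E$ paths from the root to these descendants. Divide each edge into $\ell$ steps, one for each factor $\Psi_{v_i}\circ T_i$. Stop the last edge of each path at a step $i$ where $\varrho_i(a_i)\leq r_j$. This gives a rooted tree with $E$ leaves. Each vertex $\nu$ other than the root has a parent $\nu^-$, a type $i(\nu)\in\{1,\dots,\ell\}$, and points $a_\nu$ and $b_\nu=T_{i(\nu)}^{-1}(a_\nu)$. At the root we put $b=x^j$.

Pass to a subsequence along which this tree is constant, and $t_j$ and all the points converge. Let $F_\nu=f$ if $i(\nu)=1$, and let $F_\nu$ be the identity otherwise. Writing $i=i(\nu)$, the limits satisfy
\begin{equation}\label{eq:config}
F_\nu(\Psi_{v_i}(a_\nu))=b_{\nu^-}
\end{equation}
at every vertex other than the root, together with these conditions.
\begin{enumerate}
\item If $\nu$ is a leaf, then $a_\nu\in S_i$.
\item If $\nu$ is neither a leaf nor the root, then either $a_\nu\notin S_i$ and $b_\nu=T_{i,t,0}^{-1}(a_\nu)$, or $a_\nu\in S_i$ and $b_\nu=o_i+e^{sX_i}(a_\nu-o_i)$ for some $s\in\R$.
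\item For distinct vertices of the same type, the points $a_\nu$ are more than $\kappa$ apart.
\end{enumerate}

We claim that, for almost every $v$, there is no such configuration. There are finitely many possibilities for the tree and for the alternatives in (2), so we fix one. Let $n$ be the number of vertices other than the root. The unknowns are:
\begin{itemize}
\item the parameter $t\in\R^P$ and the root point in $M$;
\item a point of $S_i$ for each leaf;
\item a point of $M\setminus S_i$ or of $S_i\times\R$ for each remaining vertex.
\end{itemize}
Those satisfying (3) form a manifold $\mathcal X$ of dimension
\[
P+d+(d-1)E+d(n-E)=dn-1 .
\]
The two sides of \eqref{eq:config} define a smooth map $V\times\mathcal X\to M^n\times M^n$. Its second component does not depend on $v$. By (3) and \eqref{eq:submersion}, its first component is a submersion in $v$. So the map is transverse to the diagonal, which has codimension $dn$. By the parametric transversality theorem, its restriction to $\{v\}\times\mathcal X$ is transverse to the diagonal for almost every $v$. Since $\dim\mathcal X<dn$, this restriction misses the diagonal.
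\end{proof}

\subsection{Every point has contracting pasts}

\begin{proof}[Proof of Proposition~\ref{prop:realize}(c)]
Fix $v$ and $r$ as in Lemma~\ref{lem:GP}, and let $c<r/2$. Below, \emph{free} means $r$-free, and $C$ denotes constants independent of $t$ and $c$.

We first show that $H(g)$ contains a ball of radius $r_c=c/C_1$ around most points. If $\varrho(y)>2c$, then $\varrho>c$ on $B(y,r_c)$ by \eqref{eq:layers}. Hence
\[
\phi_{r_c}\leq-2\sigma+\psi,\qquad\psi=C\log(1/c)\,\mathbf 1_{\{\varrho\leq2c\}} .
\]
A past outside $\Gamma_{r_c,\sigma}$ has $\sum_{i=1}^j\psi(x_i)>\sigma j$ for some $j$. By the maximal inequality, such pasts have $\hm$-measure at most $\sigma^{-1}\int\psi\,dm$. Let $G=\{z:\bP_z(\Gamma_{r_c,\sigma})>0\}$. Using Lemma~\ref{lem:branches} we get
\begin{equation}\label{eq:G}
m(M\setminus G)\leq Cc\log(1/c),\qquad B(z,r_c)\subset H(g)\quad\text{for }z\in G .
\end{equation}

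Now let $x$ be free. Put $r_1=r/(2C_1)$ and $D=B(x,r_1)$. Consider the chains $x=y_0,y_1,\dots,y_n$ of free points with $g^k(y_{j+1})=y_j$. Along the piece of past defined by such a chain we have $\varrho>r$, and so $\phi_{r_1}\leq-2\sigma$ by \eqref{eq:layers}. By Lemma~\ref{lem:branches}, the corresponding inverse branch $w$ of $g^{kn}$ satisfies $\|Dw\|\leq e^{-2\sigma kn}$ on $D$.

Let $D_n$ be the union of the sets $w(D)$ over all chains. By Lemma~\ref{lem:GP}, at most $E$ of the $J^k$ continuations are discarded at each stage. Whichever point of $D$ we start from, each continuation has conditional probability at most $\bar p^{\,k}$. So \eqref{eq:k} gives
\[
m(D_n)=\int\cL^{kn}\mathbf 1_{D_n}\,dm\geq2^{-n}m(D)\geq e^{-\sigma kn}m(D).
\]
Take the least $n$ such that $2r_1e^{-2\sigma kn}<r_c$. Then $m(D_n)\geq\sqrt c/C$. If $c$ is small, this exceeds the bound in \eqref{eq:G}, and so one of the sets $w(D)$ meets $G$. That set has diameter less than $r_c$, so it lies in $H(g)$. Hence $x\in H(g)$.

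By \eqref{eq:onlyone}, every point has a $g^k$-preimage in $M'$. Since $J^k>E$, every point of $M'$ has a free $g^k$-preimage. Therefore $H(g)=M$, and Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\section{Prescribing Lyapunov exponents}\label{sec:exponents}

Let $f$ and $\gamma=(\gamma_1,\dots,\gamma_d)$ be as in Theorem~\ref{thm:main}. Put
\[
\epsilon_0=\tfrac16\min\{\gamma_1,\gamma_2-\gamma_1,\dots,\gamma_d-\gamma_{d-1}\},
\]
\[
K=\Bigl\{t\in\R^d:\ \sum t_i=\sum\gamma_i,\ \max|t_i-\gamma_i|\leq\epsilon_0\Bigr\}.
\]
We regard $K$ as a compact convex subset of $\R^{d-1}$. On $K$ we have $t_1>0$ and $t_{i+1}-t_i\geq4\epsilon_0$. Write $t_{[q]}=t_1+\dots+t_q$, and similarly $\lambda_{[q]}$.

For a linear map $B$ and a $q$-plane $\xi$, let $|B|_\xi$ be the factor by which $B$ multiplies volume on $\xi$. If $g$ is conservative and $B(y):T_yM\to T_{g(y)}M$ is a cocycle, define
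\[
\Theta^q_n(g,B)=\int\min_{\xi}\ \E_x\log\bigl|B(x_n)^{-1}\cdots B(x_1)^{-1}\bigr|_\xi\ dm(x),
\]
where the minimum is over the $q$-planes of $T_xM$. We say that $(g,B)$ is \emph{$(t,n,\epsilon)$-adapted} if, for $1\leq q<d$,
\begin{equation}\label{eq:adapted}
\int\log\|\wedge^qB^{-1}\|\,dm<-t_{[q]}+\epsilon,\qquad
\frac1n\Theta_n^q(g,B)>-t_{[q]}-\epsilon .
\end{equation}

\subsection{Continuity of the exponents}

Let $\cU_t$ be the set of $C^{1+}$ collectively expanding maps $g$ such that $\int\log|\det Dg|\,dm=\sum\gamma_i$ and $(g,Dg)$ is $(t,n,\epsilon_0/2)$-adapted for some $n$. The next proof follows the method of Furstenberg and Kifer \cite{FK83}.

\begin{lemma}\label{lem:continuity}
If $t\in K$ and $g\in\cU_t$, then $|\lambda_i(g)-t_i|\leq\epsilon_0$ for every $i$. The exponents are continuous on $\bigcup_{t\in K}\cU_t$ in the $C^1$ topology.
\end{lemma}

\begin{proof}
Fix $1\leq q<d$. Consider the Markov chain on the bundle of $q$-planes which sends $(x,\xi)$ to $(y,Dg(y)^{-1}\xi)$ with probability $p(y)$, for $y\in g^{-1}(x)$. It has stationary probability measures, and each of them projects to $m$ by Proposition~\ref{prop:gap}. For such a measure $\eta$, put
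\[
\chi(\eta)=\int\E_x\log|W_1|_\xi\,d\eta=\frac1n\int\E_x\log|W_n|_\xi\,d\eta .
\]
If $\eta$ is ergodic, the theorems of Birkhoff and Oseledets show that $\chi(\eta)=-\sum_{i\in I}\lambda_i$ for some set $I$ of $q$ indices. Hence
\[
-t_{[q]}-\frac{\epsilon_0}2<\chi(\eta)\leq-\lambda_{[q]}\leq\int\log\|\wedge^qDg^{-1}\|\,dm<-t_{[q]}+\frac{\epsilon_0}2 .
\]
Together with $\lambda_{[d]}=t_{[d]}$, this proves the first assertion.

It follows that $\lambda_{q+1}-\lambda_q\geq2\epsilon_0$. As $\chi(\eta)>-\lambda_{[q]}-\epsilon_0$, we must have $I=\{1,\dots,q\}$. By ergodic decomposition, $\chi(\eta)=-\lambda_{[q]}$ for every stationary $\eta$. If $g_j\to g$ in $C^1$, then stationary measures $\eta_j$ for $g_j$ accumulate only on stationary measures $\eta$ for $g$, and $\chi(\eta_j)\to\chi(\eta)$ along the same subsequence. This proves continuity.
\end{proof}

\subsection{A model cocycle}

A diagonal cocycle would not satisfy the second inequality in \eqref{eq:adapted}, because it preserves the slow coordinate planes. We correct this with a small rotation on one preimage of each point.

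\begin{lemma}\label{lem:model}
For every $\epsilon>0$ there are $n\geq1$ and an admissible family $(L_t)_{t\in K}$ such that, for every $t\in K$, the cocycle $B_t=Df\,L_t$ has $\m(B_t)>1$ everywhere and $(f,B_t)$ is $(t,n,\epsilon)$-adapted.
\end{lemma}

\begin{proof}
\emph{A measurable model.}
Let $\omega=\log|\det Df|/\sum\gamma_i$. Then $\int\omega\,dm=1$, and $0<\omega_-\leq\omega\leq\omega_+$ for some constants $\omega_\pm$. Fix a continuous orthonormal frame on an open set $\Omega$ of full measure. Mark one point in each fiber of $f$, in a Borel way.

Let $R\in\SO(d)$ be a rotation all of whose minors are nonzero. Such rotations are dense, since each minor is a nonzero analytic function on $\SO(d)$. Put $R(y)=R$ if $y$ is marked, and $R(y)=I$ otherwise. For $y\in\Omega\cap f^{-1}(\Omega)$, let $\varsigma(y)=\diag(1,\dots,1,\pm1)$, with the sign of $\det Df(y)$ in the chosen frames. In these frames define $B_t^\circ$ by
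\[
B_t^\circ(y)^{-1}=\diag\bigl(e^{-\omega(y)t_1},\dots,e^{-\omega(y)t_d}\bigr)\,\varsigma(y)\,R(y).
\]
Then $\log\|\wedge^qB_t^\circ(y)^{-1}\|=-\omega(y)t_{[q]}$.

For each $q$, let $\cC$ be the set of $q$-planes which are graphs over $\R^q\times\{0\}$ of linear maps of norm at most $a$. The diagonal factor reduces the norm of a graph by a definite factor. So we can choose $a$ small, and then $R$ close to $I$, so that for all $q$, $t$, $y$ and $\xi\in\cC$,
\begin{equation}\label{eq:cone}
B_t^\circ(y)^{-1}\xi\in\cC,\qquad\log|B_t^\circ(y)^{-1}|_\xi\geq-\omega(y)t_{[q]}-\epsilon/3 .
\end{equation}

\emph{Entering the cone.}
We claim that there is $n_0$ such that, for almost every $x$ and all $t$ and $\xi$, some piece of past of $x$ of length at most $n_0$ carries $\xi$ into $\cC$.

Since the minors of $R$ are nonzero, the coordinate $q$-planes have a neighborhood $\cV$, invariant under sign changes of the coordinates, such that $R\cV$ consists of graphs over $\R^q\times\{0\}$ of bounded norm. Along unmarked preimages, the inverse cocycle equals $\diag(e^{-st_i})$ up to signs, where $s$ grows by steps lying in $[\omega_-,\omega_+]$. Taking a basis of $\xi$ in echelon form, we see that $\diag(e^{-st_i})\xi$ tends to a coordinate plane as $s\to\infty$. By compactness, for each $(t,\xi)$ this plane lies in $\cV$ for all $s$ in an interval of length $\omega_+$, which can be chosen inside a fixed bounded set. So a bounded number of unmarked steps brings $\xi$ into $\cV$. One marked step and a bounded number of unmarked steps then bring it into $\cC$. This proves the claim.

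The weights are bounded below, so the time of entry into $\cC$ has bounded expectation. By \eqref{eq:cone} and the invariance of $m$,
\[
\Theta_n^q(f,B_t^\circ)\geq-n(t_{[q]}+\epsilon/3)-C,
\]
with $C$ independent of $n$ and $t$. Fix $n$ with $C/n<\epsilon/3$.

\emph{A continuous model.}
By polar decomposition, there is a symmetric trace-free field $Y^1$ such that $Df\exp Y^1$ is conformal. On $\Omega$, let $Z_t$ be the field given in the frame by $\omega\diag(t_i-\bar t)$, where $\bar t=\frac1d\sum\gamma_i$. By the choice of $\varsigma$, almost everywhere
\[
B_t^\circ=Df\,\exp(Y^1)\,O\,\exp(Z_t),
\]
where $O(y)\in\SO(T_yM)$ is Borel and independent of $t$. Write $O$ as the exponential of a Borel skew-symmetric section. By the theorems of Lusin and Tietze, there is a continuous skew-symmetric field $Y^2$ with $\exp Y^2=O$ outside a set of measure $\epsilon_1$. Let $\psi:M\to[0,1]$ be continuous, compactly supported in $\Omega$, and equal to one outside a set of measure $\epsilon_1$. Set
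\[
L_t=\exp(Y^1)\exp(Y^2)\exp(\psi Z_t).
\]
This family is admissible. The singular values of $B_t=Df\,L_t$ are the numbers $\exp\bigl(\omega(\psi t_i+(1-\psi)\bar t)\bigr)$. They lie in a compact subset of $(1,\infty)$ which does not depend on $\epsilon_1$. Moreover $B_t=B_t^\circ$ outside a set of measure $2\epsilon_1$. So replacing $B_t^\circ$ by $B_t$ changes the quantities in \eqref{eq:adapted} by $O(n\epsilon_1)$, and it suffices to take $\epsilon_1$ small.
\end{proof}

\subsection{Reaching the exact values}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:model} with $\epsilon_0/4$ to get $n$ and $L_t$. Then apply Proposition~\ref{prop:realize} to get maps $g_t=f\circ h_t$, with an error $\epsilon$ which we let tend to zero. We claim that $g_t\in\cU_t$ for all $t\in K$ when $\epsilon$ is small.

Since $h_t$ preserves volume, $\int\log|\det Dg_t|\,dm=\sum\gamma_i$. By (a) and (b), the integral in \eqref{eq:adapted} for $Dg_t$ differs by $o(1)$ from the one for $B_t$.

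To compare the values of $\Theta_n^q$, match the pasts of length $n$ of a point $x$ under $g_t$ and under $f$. Matched pasts are uniformly close and have close probabilities. For a past which avoids $\Delta_t$, the products of $Dg_t^{-1}$ and of $B_t^{-1}$ are close, since $B_t$ is continuous. The other pasts have a total probability $\pi(x)$ with $\int\pi\,dm\leq n\,m(\Delta_t)$. Uniformly in $\xi$, the two expectations therefore differ by at most $o(1)+Cn(1+\log\Lambda(g_t))\pi(x)$. By (b), the integral of this quantity tends to zero. This proves the claim.

In the analytic case, identify vector fields with one-forms. Replace each vector field in (a) by its orthogonal projection to the sum of the first $j$ eigenspaces of the Hodge Laplacian. The new fields are analytic, divergence-free and continuous in $t$. As $j\to\infty$ they converge to the old ones in $C^\infty$, uniformly in $t$. Conditions \eqref{eq:CE} and \eqref{eq:adapted} are $C^1$ open and $K$ is compact, so for large $j$ we still have $g_t\in\cU_t$ for all $t$.

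Let $\lambda(g_t)$ be the vector of exponents of $g_t$. By Lemma~\ref{lem:continuity},
\[
t\longmapsto\gamma+t-\lambda(g_t)
\]
is a continuous map from $K$ to itself. By Brouwer's theorem it has a fixed point $t$, and then $\lambda(g_t)=\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We may assume that $f_0$ is smooth. Let $p>0$ be a smooth function which adds up to one on each fiber of $f_0$. The measure $p\,|\det Df_0|\,m$ is a probability measure, and $f_0$ sends it to $m$. By Moser's theorem \cite{Mos65}, it is the image of $m$ under a diffeomorphism $\Phi$ isotopic to the identity. Then $f=f_0\circ\Phi$ is conservative, $|\det Df|^{-1}=p\circ\Phi$, and
\begin{equation}\label{eq:entropy}
\int\log|\det Df|\,dm=-\int\sum_{f_0(y)=x}p(y)\log p(y)\,dm(x).
\end{equation}

The right-hand side is at most $\log J$, with equality for $p=1/J$. It can also be made arbitrarily small. Indeed, take a compact set $F$ on which $f_0$ is injective, with $m(f_0(F))$ close to one. Take a smooth function $\varphi$ equal to $1$ on $F$ and to $0$ on the compact set $f_0^{-1}(f_0(F))\setminus F$. Let $p$ be proportional to $e^{s\varphi}$ on each fiber, with $s$ large. By continuity in $s$, we can make \eqref{eq:entropy} equal to $\sum\gamma_i$. Now apply Theorem~\ref{thm:main} to $f$. For the last assertion, apply it to the linear map homotopic to $f_0$.
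\end{proof}

Formula \eqref{eq:entropy}, with $f_0=f$, holds for every conservative endomorphism. It gives the bound $\sum\lambda_i\leq\log J$ for ergodic maps quoted in the introduction.

\section{An obstruction in dimension two}

We prove Theorem~\ref{thm:2D}. In view of Corollary~\ref{cor:classes}, we need only exclude equal exponents. Suppose then that $g$ is a $C^\infty$ collectively expanding map homotopic to $A$, with $\lambda_1=\lambda_2$. The eigenvalues of $A$ satisfy $0<|\mu_s|<1<|\mu_u|$, so they are irrational. By Theorem~\ref{thm:char}, all these hypotheses pass to iterates of $g$.

We use Ledrappier's theorem \cite{Led86} (see also \cite{AV10}) in the following form. Let $\hat g$ be the inverse of the shift on $\bL_g$, and let $\bP^1$ be the real projective line. \emph{If $\lambda_1=\lambda_2$ almost everywhere, then any probability measure on $\bL_g\times\bP^1$ which projects to $\hm$ and is invariant under $(\hx,\xi)\mapsto(\hat g\hx,Dg(x_0)\xi)$ has conditional measures on $\bP^1$ that depend only on $x_0$.} Combining this theorem with holonomies, as we do next, is the method of \cite{AV10}.

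\begin{lemma}\label{lem:invariant}
There are probability measures $\eta^*$ and $\eta_z$, $z\in\T^2$, on $\bP^1$ such that $Dg(z)_*\eta_z=\eta_{g(z)}$ for all $z$, and locally $\eta_z=G(z)_*\eta^*$ for a $C^2$ map $G$ with values in $\GL(2,\R)$. Here $g$ may have to be replaced by an iterate.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pliss}, after passing to an iterate we can find $x$, $r$ and $\sigma$, and a set $\Sigma\subset\Gamma_{r,\sigma}$ of pasts of $x$ with $\bP_x(\Sigma)>0$, on which $\|W_n\|\,\|W_n^{-1}\|$ grows subexponentially. Let $D=B(x,r)$.

For $\hx\in\Sigma$, with inverse branches $w_n$ on $D$, put $G_n(z)=W_n^{-1}Dw_n(z)$. Then $G_{n+1}=(I+E_n)G_n$, where
\[
E_n(z)=W_n^{-1}\bigl(Dg(x_{n+1})\,Dg(w_{n+1}z)^{-1}-I\bigr)W_n .
\]
Since $\|Dw_n\|\leq e^{-\sigma n}$, the $E_n$ are exponentially small in $C^1(D)$. So the $G_n$ are bounded in $C^1$, and $D^2w_n=W_nDG_n$ is exponentially small. Hence the $E_n$ are exponentially small in $C^2(D)$, and $G_n$ converges in $C^2$ to a map $G_{\hx}:D\to\GL(2,\R)$.

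Fix a line $\xi_0$, and on $\bL_g$ let $\xi_n=W_n^{-1}\xi_0$. Let $\hat\eta$ be a limit point of the Ces\`aro averages of $(\mathrm{id},\xi_n)_*\hm$. It is invariant and projects to $\hm$. By Ledrappier's theorem its conditional measures have the form $\eta_{x_0}$, and $Dg(z)_*\eta_z=\eta_{g(z)}$ almost everywhere.

Identify $D\times\Sigma$ with a subset of $\bL_g$. By Lemma~\ref{lem:branches}, $\hm$ is equivalent there to $m\times\bP_x$. We have $\xi_n(z,\hx)=G_n(z)^{-1}\xi_n(x,\hx)$. So, for $\varphi\in C^0(\bP^1)$, the function
\[
(z,\hx)\longmapsto\varphi\bigl(G_{\hx}(z)\,\xi_n(z,\hx)\bigr)
\]
differs from a function of $\hx$ alone by a bounded term which tends to zero pointwise. The measures defining $\hat\eta$ all project to $\hm$, so their convergence extends to bounded test functions that are measurable on $\bL_g$ and continuous on $\bP^1$. Thus the Ces\`aro averages of the functions above converge along our subsequence, in the weak$^*$ topology of $L^\infty(D\times\Sigma)$, to $\int\varphi\,d(G_{\hx}(z)_*\eta_z)$. The functions of $\hx$ alone form a weak$^*$ closed subspace, so this limit is one of them.

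Let $\varphi$ run over a countable dense set and apply Fubini's theorem. We obtain $\hx\in\Sigma$ and $\eta^*$ such that $\eta_z=G_{\hx}(z)^{-1}_*\eta^*$ for almost every $z\in D$. By Theorem~\ref{thm:char}, some iterate of $g$ maps $D$ onto $\T^2$. By invariance, $\eta_z$ has the required form almost everywhere near each point. So the family has a continuous version, and this version is invariant everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2D}]
Let $\tg:\R^2\to\R^2$ be a lift of $g$, so that $\tg-A$ is bounded.

Suppose first that the stabilizer of $\eta^*$ in $\mathrm{PGL}(2,\R)$ is compact. Then Lemma~\ref{lem:invariant} shows that $\|Dg^n\|/\m(Dg^n)$ is uniformly bounded. Since $|\det Dg^n|$ grows exponentially, $\tg^{-n}$ is a contraction for large $n$. It is at bounded distance from $A^{-n}$, which contradicts $|\mu_s|<1$.

So the stabilizer is not compact. By Furstenberg's lemma \cite{Fur63}, $\eta^*$ is then supported on at most two points. The supports of the $\eta_z$ form an invariant $C^2$ field of one or two lines. On $\R^2$, choose a $C^2$ unit vector field spanning one of them. It is $4\Z^2$-periodic, because integer translations act by signed permutations of at most two vectors. After replacing $g$ by $g^2$, the foliation by its integral curves is invariant under $\tg$.

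The induced foliation of $\R^2/4\Z^2$ has no closed leaf. Indeed, closed leaves are essential and are homologous up to sign, and the image of one is another. Their class would be a rational eigenvector of $A$. By the theorems of Poincar\'e and Denjoy \cite[Chapter 14]{KH95}, a $C^2$ flow on the torus with no fixed point or closed orbit is orbit equivalent to an irrational linear flow. So there is a homeomorphism $\Phi$ of $\R^2$, with $\Phi-\mathrm{id}$ periodic under $4\Z^2$, which takes the leaves to the level lines of a linear form $l$ of irrational slope.

Put $\pi=l\circ\Phi$. The function $\pi\circ\tg$ is constant on leaves, so $l\circ A$ is bounded on each leaf. Hence $l\circ A=\mu l$ with $\mu\in\{\mu_s,\mu_u\}$. The function $\pi\circ\tg-\mu\pi$ is continuous, periodic and constant on leaves. As the leaves are dense in the quotient, it is constant.

\emph{The case $\mu=\mu_s$.}
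Lift to $\R^2$ the disc $D$ and the sets $w_n(D)$ from the proof of Lemma~\ref{lem:invariant}. We get sets $D_n$ with diameters tending to zero and $\tg^n(D_n)=D+k_n$, where $k_n\in\Z^2$. Since $\pi$ is uniformly continuous,
\[
\osc_{D+k_n}\pi=|\mu_s|^n\osc_{D_n}\pi\longrightarrow0 .
\]
But $\osc_{D+k}\pi$ is positive and depends only on $k$ modulo $4\Z^2$. This is a contradiction.

\emph{The case $\mu=\mu_u$.}
Take a nonzero linear form $l'$ with $l'\circ A=\mu_sl'$, and let $I$ be a compact segment of a leaf. Then $l'$ is bounded on $\tg^n(I)$, uniformly in $n$. Since $l'$ and $l$ are independent, $\Phi(\tg^n(I))$ is a straight segment of bounded length. By periodicity and compactness, $\tg^n(I)$ has bounded length too.

On the other hand, $\m(Dg^n(z))\to\infty$ for almost every $z$. The foliation is $C^1$, so by Fubini's theorem we can choose $I$ so that this holds at almost every point of $I$ for arc length. By Fatou's lemma, the length of $\tg^n(I)$ tends to infinity. This contradiction completes the proof.
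\end{proof}

\end{document}
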